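\documentclass[11pt]{article}
\usepackage{mathtools,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\myqed}{\hfill\ensuremath{\diamondsuit}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\title{Sharp Sampling and Stability Thresholds for\\ Many-Marginal Schr\"odinger Bridges}
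\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard method of trajectory inference, known as Waddington-OT, couples consecutive empirical snapshots by entropic optimal transport and composes the couplings. Its output is a multi-marginal Schr\"odinger bridge with atomic marginals. We determine when this method is consistent. Given $m+1$ equally spaced snapshots of $N$ samples each on the torus of dimension $d\geq3$, it recovers the path law of every smooth gradient diffusion as $m\to\infty$ if and only if $N/m^{d/2}\to\infty$. There is no logarithmic gap. Below the threshold, the paths reconstructed from snapshots of Brownian motion diffuse strictly too fast.

We also prove a path-space stability inequality for arbitrary, possibly singular, perturbations of the marginals, in every dimension. It is sharp up to logarithms, and it shows that the bridge tolerates worst-case perturbations of Wasserstein size $m^{-3/4}$. By comparison, stability in relative entropy already fails at size $m^{-1}$, while sampling errors in dimension $d\geq3$ are harmless up to size $m^{-1/2}$. The main tool for the sampling threshold is an exact identity for the mean Fisher information of the empirical entropic coupling when one sample is moved by a measure-preserving flow.
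\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Trajectory inference asks for the law of a stochastic process when only independent samples of its time marginals can be observed. The problem arises in developmental biology, where measuring a cell destroys it. The Waddington-OT method \cite{Sch19} computes an entropic optimal transport (EOT) coupling between each pair of consecutive samples and chains these couplings into a Markov process. In the absence of cell growth, and with the regularization matched to the diffusivity, this process is the multi-marginal Schr\"odinger bridge through the empirical measures \cite{LZKS}.

If the marginals of a gradient diffusion are known exactly, the bridge converges to the law of the diffusion as the number $m$ of time steps grows \cite{YKS25}. With $N$ samples per snapshot, a finer time grid also does harm. The regularization coefficient $1/m$ decreases, and more noisy couplings are composed. Lavenant, Zhang, Kim and Schiebinger \cite{LZKS} observed that the method breaks down unless $N\to\infty$. Yao, Kim and Schiebinger \cite{YKS26} recently began the study of stability in the many-marginal regime, with empirical approximations of the marginals as the intended application. We address the two questions behind these works: how many samples does the bridge need, and how large a perturbation of its marginals can it tolerate?

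\paragraph{Main Theorem (informal)}
Let $R^\ast$ be the law of a smooth gradient diffusion on the torus, with marginals $\rho_t$. In dimension $d\geq 3$, the bridge $\widehat R^{m,N}$ through the empirical snapshots satisfies
\[
\widehat R^{m,N}\to R^\ast\ \text{ for every such }R^\ast
\qquad\Longleftrightarrow\qquad N/m^{d/2}\to\infty .
\]
In every dimension, the bridge $R^{\bm\nu}$ through arbitrary probability measures $\nu_0,\dots,\nu_m$ satisfies
\[
\big(\text{Wasserstein distance from $R^{\bm\nu}$ to $R^\ast$}\big)
\ \lesssim\ \sqrt m\sum_{j=0}^m\W_2^2(\nu_j,\rho_{j/m})+\frac1{\sqrt m}
\]
up to logarithms, and the factor $\sqrt m$ cannot be improved.

\paragraph{Comparison to prior work}
The closest result is \cite[Theorem 1.1]{YKS26}. It bounds the Kullback--Leibler (KL) divergence between two bridges by a Girsanov-type functional of their marginals, plus $O(1/m)$. The perturbed marginals must have densities bounded above and below, and the functional involves logarithmic gradients of their interpolants. Empirical measures are therefore excluded. The restriction comes from the KL divergence itself, which is infinite for atomic marginals and can be of order one for smooth perturbations of $\W_2$-size $1/m$ (Remark~\ref{rem:KL}).

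We work beyond that scale, where adding up the errors of the $m$ steps is not enough. A perturbation of size $\delta$ changes the mean of one step by $O(\delta)$, and $m\delta$ is almost $\sqrt m$ at the sampling threshold. The proofs must therefore show that these errors cancel along the path. For arbitrary marginals they cancel to first order, because the error is nearly a gradient. For sampled marginals, two statistical symmetries control the nonlinear terms as well.

\paragraph{Organization of the paper}
The rest of Section~\ref{sec:intro} fixes the setting and states the results. Section~\ref{sec:step} couples each step of the bridge with a Gaussian variable. Sections~\ref{sec:drift} and~\ref{sec:sym} establish the cancellations for arbitrary and for sampled marginals, respectively. Section~\ref{sec:proofs} proves the two theorems. The appendices contain the sharpness example and two elementary lemmas.

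\subsection{Preliminaries}
We work on $\T^d=\R^d/\mathbb Z^d$ with its flat distance, and identify functions on $\T^d$ with periodic functions. Throughout,
\[
\eps=1/m,\qquad t_j=j/m\quad(0\leq j\leq m).
\]
Let $\gamma_\eps$ be the density of $N(0,\eps I_d)$ and let $\K_\eps=\sum_{k\in\mathbb Z^d}\gamma_\eps(\cdot+k)$. We compare laws on $\Omega=\mathcal C([0,1];\T^d)$ by
\[
\WW(R,R')=\inf\Big\{\E\sup_{t\in[0,1]}\dist(\omega_t,\omega_t'):\ \omega\sim R,\ \omega'\sim R'\Big\}.
\]
This distance is at most $\sqrt d/2$ and metrizes weak convergence.

\subsubsection{Optimal transport}
Let $\W_2$ be the Wasserstein distance for the cost $\dist^2$. We use three standard facts.

First, if $\mu$ has a density, the optimal map from $\mu$ to any $\nu$ has the form $T=\id+\nabla h$, with $h$ periodic and Lipschitz and $|\nabla h(z)|=\dist(z,T(z))$ for $\mu$-a.e.\ $z$ \cite{McC}. Optimal plans can be chosen measurably in their marginals \cite[Corollary 5.22]{Vil}, and we always do so.

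Second, let $\lambda\propto e^{-V}$ be a probability density on a convex subset of $\R^d$, with $\nabla^2V\geq KI_d$ and $K>0$. The Talagrand and logarithmic Sobolev inequalities \cite{Tal,BL} state that, for probability densities $p$ on this set,
\begin{equation}\label{eq:TLSI}
\W_2^2(p,\lambda)\leq\frac2K\KL(p\,\|\,\lambda),
\qquad
\KL(p\,\|\,\lambda)\leq\frac1{2K}\int|\nabla\log p+\nabla V|^2\,p .
\end{equation}

Third, the empirical measure of $N$ independent uniform points in the unit cube has expected squared $\W_2$-distance at most $C_dq_N$ from the uniform measure \cite{AKT,AST,GT}, where
\begin{equation}\label{eq:qN}
q_N=N^{-1}\quad(d=1),\qquad q_N=N^{-1}\log(2N)\quad(d=2),\qquad q_N=N^{-2/d}\quad(d\geq3).
\end{equation}

\subsubsection{Multi-marginal Schr\"odinger bridges}
For any probability measures $\nu,\nu'$ on $\T^d$, the EOT plan is the unique coupling of the form
\begin{equation}\label{eq:plan}
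e^{\phi(x)+\psi(y)}\K_\eps(y-x)\,\nu(\dd x)\nu'(\dd y).
\end{equation}
The potentials can be taken continuous, with $e^{-\phi}=\K_\eps*(e^\psi\nu')$ and $e^{-\psi}=\K_\eps*(e^\phi\nu)$ everywhere \cite{Nutz}. Given a pair $(x,y)$ drawn from \eqref{eq:plan}, its \emph{lifted increment} $U\in\R^d$ takes each value $u\in y-x+\mathbb Z^d$ with probability $\gamma_\eps(u)/\K_\eps(y-x)$.

Let $\bm\nu=(\nu_0,\dots,\nu_m)$. Let $X_0,\dots,X_m$ be the Markov chain for which $(X_j,X_{j+1})$ follows the EOT plan of $(\nu_j,\nu_{j+1})$, and draw the lifted increments $U_j$ independently given the chain. The \emph{Schr\"odinger bridge} $R^{\bm\nu}$ is the law of the path that on $[t_j,t_{j+1}]$ equals $X_j+m(t-t_j)U_j$ plus an independent centered Brownian bridge, modulo $\mathbb Z^d$. When the $\nu_j$ have finite entropy, $R^{\bm\nu}$ minimizes the KL divergence from stationary Brownian motion among all laws with these marginals \cite{Leo,LZKS}. For singular marginals the construction is the definition, as in \cite{PNW}.

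\subsection{Main results}
\begin{assumption}\label{ass}
The probability densities $(\rho_t)_{t\in[0,1]}$ are strictly positive, and $\rho\in\mathcal C^\infty([0,1]\times\T^d)$. \myqed
\end{assumption}

Let $\Phi_t$ be the zero-mean solution of $\partial_t\rho_t+\nabla\cdot(\rho_t\nabla\Phi_t)=0$, and let $R^\ast$ be the law of
\begin{equation}\label{eq:sde}
\dd\xi_t=\nabla\Psi_t(\xi_t)\,\dd t+\dd B_t,\qquad \xi_0\sim\rho_0,\qquad \Psi_t=\Phi_t+\tfrac12\log\rho_t .
\end{equation}
Its marginals are the $\rho_t$. Every diffusion with unit noise, smooth gradient drift and smooth positive initial density arises in this way. We write $\mu_j=\rho_{t_j}$.

For $0\leq j\leq m$, let $\bm x_j=(x_{j,1},\dots,x_{j,N})\sim\mu_j^{\otimes N}$ be independent samples. The Waddington-OT estimator $\widehat R^{m,N}$ is the bridge $R^{\bm\nu}$ in which $\nu_j$ is the empirical measure of $\bm x_j$.

\begin{theorem}[Sampling threshold]\label{thm:sample}
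\ \par
\noindent(i) Under Assumption~\ref{ass}, there is $C=C(d,\rho)$ such that for all $m,N\geq1$,
\[
\E\,\WW(\widehat R^{m,N},R^\ast)\leq C\Big(m\,q_N+\frac1m\Big)^{1/4}.
\]
(ii) Let $\rho\equiv1$, so that $R^\ast$ is stationary Brownian motion. For every $\Lambda>0$ there is $\tau=\tau(d,\Lambda)\in(0,1)$ with the following property. If $m\geq\tau^{-2}$ and $N\leq\Lambda m^{d/2}$, then at time $t=\lfloor\tau^2m\rfloor/m$,
\begin{equation}\label{eq:fast}
\E\int\dist(\omega_0,\omega_t)^2\,\widehat R^{m,N}(\dd\omega)>(1+\tau)\,t\,d ,
\end{equation}
and consequently $\E\,\WW(\widehat R^{m,N},R^\ast)\geq\tau^3/4$.

In particular, let $d\geq3$, $m\to\infty$ and $N=N_m$. Then $\WW(\widehat R^{m,N},R^\ast)\to0$ in probability for every $\rho$ satisfying Assumption~\ref{ass} if and only if $N/m^{d/2}\to\infty$. \myqed
\end{theorem}

\begin{rem}[Meaning of the threshold]
Up to a constant, $N/m^{d/2}$ is the expected number of sample points within one diffusion length $\sqrt\eps$ of a given point. It suffices that this number diverges, however slowly, even though $m$ couplings are composed. With a total budget of $n$ cells, the condition reads $m=o(n^{2/(d+2)})$. \myqed
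\end{rem}

The second theorem assumes nothing about the perturbed marginals.

\begin{theorem}[Stability under arbitrary perturbations]\label{thm:stab}
Under Assumption~\ref{ass}, there is $C=C(d,\rho)$ such that for all $m\geq2$ and all probability measures $\nu_0,\dots,\nu_m$ on $\T^d$,
\begin{equation}\label{eq:stab}
\WW(R^{\bm\nu},R^\ast)\leq C(\log m)^{5/2}\bigg(\sqrt m\sum_{j=0}^m\W_2^2(\nu_j,\mu_j)+\frac1{\sqrt m}\bigg).
\end{equation}
The same bound holds for $\WW(R^{\bm\nu},R^{\bm\mu})$, where $\bm\mu=(\mu_0,\dots,\mu_m)$. \myqed
\end{theorem}

The next proposition, proved in Appendix~\ref{app:pump}, shows that \eqref{eq:stab} is attained up to logarithms throughout its nontrivial range. The worst-case stability radius is thus $m^{-3/4}$, up to logarithms.

\begin{proposition}[Sharpness]\label{prop:pump}
Let $\rho\equiv1$. There are $c,C>0$, depending only on $d$, such that for every sufficiently large perfect square $m$ and every $s\in(0,1]$ there are smooth densities $\frac12\leq\nu_j\leq\frac32$ with
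\[
\max_j\W_2^2(\nu_j,\mu_j)\leq s\,m^{-3/2}
\qquad\text{and}\qquad
\WW(R^{\bm\nu},R^\ast)\geq cs-Cm^{-1/2}.
\]
\myqed
\end{proposition}

For $d\geq3$, empirical measures lie within distance $m^{-3/4}$ of the truth only when $N\gtrsim m^{3d/4}$. Hence Theorem~\ref{thm:sample} cannot follow from any deterministic bound in terms of the distances $\W_2(\nu_j,\mu_j)$.

\begin{rem}[Scope]
In dimensions one and two, Theorem~\ref{thm:sample} does not locate the threshold exactly. The condition $N\gg m^{d/2}$ is necessary, while $N\gg m$ (for $d=1$) and $N\gg m\log m$ (for $d=2$) are sufficient. Failure below the threshold is proved for Brownian motion, not for each individual diffusion. We do not claim that the exponent $1/4$ or the power of the logarithm is optimal. Equal spacing and equal sample sizes are used in Lemma~\ref{lem:reverse}. \myqed
\end{rem}

\subsection{Existing literature}
\paragraph{Trajectory inference.}
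The estimators of \cite{LZKS,CZHS} relax the marginal constraints and share data across time points. Their consistency is qualitative and holds even for $N=1$. Rates for the smoothed marginals of such an estimator appear in \cite{YNCY}. Theorem~\ref{thm:sample} shows exactly when, for $d\geq3$, the unrelaxed method is already consistent. For exact marginals, \cite{YKS25} proves $\KL(R^\ast\,\|\,R^{\bm\mu})=O(1/m)$, building on \cite{AHMP}.

\paragraph{Stability and sample complexity of EOT.}
Quantitative stability for a fixed number of marginals is studied in \cite{EN,CCL,DNWP,CCGT}. Section~\ref{sec:step} uses the shadow construction of Eckstein and Nutz \cite{EN}, and its use of transport inequalities for conditional laws is in the spirit of \cite{DNWP,CCGT}. The scale $\eps^{-d/2}$ is familiar from the sample complexity of a single EOT problem \cite{GCBCP}, and plug-in estimation of a two-marginal bridge is analyzed in \cite{PNW}. These works do not treat the composition of a diverging number of couplings.

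\paragraph{Tools from other areas.}
The forward--backward martingale decomposition in Section~\ref{sec:upper} is due to Lyons and Zheng \cite{LZ}; see \cite{NPSS} for a version for reversible chains. The splitting of the drift in \eqref{eq:sde} into current and osmotic velocities is Nelson's \cite{Nel}. Lemma~\ref{lem:tilt} is an analogue for entropic couplings of the statistical tilt symmetry of disordered systems \cite{SVBO}.

\subsection{Other notation}
The letters $c,C$ denote positive constants that depend only on $d$, $\min\rho$ and bounds on finitely many derivatives of $\rho$. The same applies to $O(\cdot)$. Norms $\|\cdot\|_p$ refer to Lebesgue measure on $\T^d$, and $e_1,\dots,e_d$ is the standard basis. We put $L=\log m$ and
\begin{equation}\label{eq:kappa}
\delta_j=\W_2(\nu_j,\mu_j),\qquad
\kappa_j=\frac{\delta_j^2+\delta_{j+1}^2}{\eps}+\eps,\qquad
\Sigma=\eps\sum_{j=0}^{m-1}\kappa_j .
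\end{equation}
Note that $\kappa_j\geq\eps$ and $\eps\leq\Sigma\leq2\sum_j\delta_j^2+\eps$. Since $\WW$ is bounded, we may assume in the proofs of the upper bounds that $m$ exceeds any given constant.

\section{Gaussian Approximation of a Single Step}\label{sec:step}
In this section $\bm\nu$ is arbitrary. We transfer the chain $(X_j)$ to one with smooth marginals, and compare each of its steps with a Brownian step. Put $\mu_j'=\K_\eps*\mu_j$. The following lemma is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:moser}
There are smooth diffeomorphisms $F_j=\id+\sigma_j$ of $\T^d$ with $(F_j)_\#\mu_j'=\mu_{j+1}$ and $\|\sigma_j-\eps\nabla\Psi_{t_j}\|_{\mathcal C^1}\leq C\eps^2$. Moreover, each $\mu_j$ is the image of the uniform measure under a $C$-Lipschitz map.
\end{lemma}

Let $T_j=\id+\chi_j$, with $\chi_j=\nabla h_j$, be the optimal map from $\mu_j$ to $\nu_j$. The map
\[
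T_j'=T_{j+1}\circ F_j=\id+\chi_j',\qquad \chi_j'=\sigma_j+\chi_{j+1}\circ F_j,
\]
sends $\mu_j'$ to $\nu_{j+1}$. The densities $\mu_j,\mu_j'$ are bounded above and below, so
\begin{equation}\label{eq:chi}
\|\chi_j\|_\infty+\|\chi_j'\|_\infty\leq C,\qquad \|\chi_j\|_2^2+\|\chi_j'\|_2^2\leq C\eps\kappa_j .
\end{equation}
Given the chain and its increments, draw $Z_0,\dots,Z_m$ independently, with $Z_j$ following $\mu_j$ conditioned on $T_j(Z_j)=X_j$. Define
\[
Z_j'=F_j^{-1}(Z_{j+1}),\qquad V_j=U_j+\chi_j(Z_j)-\chi_j'(Z_j').
\]
Then $Z_j\sim\mu_j$ and $Z_j+V_j=Z_j'\sim\mu_j'$. Let $Q_j$ be the law of $(Z_j,V_j)$ on $\T^d\times\R^d$, and let $\mathcal F_j=\sigma(Z_0,V_0,\dots,V_{j-1})$. Because $X_j$ is a function of $Z_j$, the conditional law of $V_j$ given $\mathcal F_j$ is $Q_j(\cdot\,|\,Z_j)$. In particular $(Z_j)$ is a Markov chain.

We compare $Q_j$ with $Q_j^0=\mu_j(z)\gamma_\eps(v)\,\dd z\,\dd v$. The variable $z$ has the same law under both measures, and so does $z+v\in\T^d$. Write
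\[
\frac{\dd Q_j}{\dd Q_j^0}=1+f_j=e^{\ell_j},\qquad D_j(z,v)=\chi_j'(z+v)-\chi_j(z).
\]
We drop the index $j$ when only one step is involved. By \eqref{eq:plan}, the density of $Q$ is
\[
e^{\phi(Tz)+\psi(T'(z+v))}\,\mu(z)\,\mu'(z+v)\,\gamma_\eps(v+D).
\]
Hence, with the bounded functions $A=\phi\circ T$ and $A'=\psi\circ T'+\log\mu'$,
\begin{equation}\label{eq:ell}
\ell(z,v)=A(z)+A'(z+v)-\frac{v\cdot D}\eps-\frac{|D|^2}{2\eps}.
\end{equation}
The plan \eqref{eq:plan} has mass one, so $\int e^\phi\dd\nu\int e^\psi\dd\nu'\leq1/\min\K_\eps$. The equations for the potentials then give $e^{\phi(x)+\psi(y)}\geq\min\K_\eps/(\max\K_\eps)^2\geq e^{-C/\eps}$. Therefore
\begin{equation}\label{eq:crude}
\ell(z,v)\geq-C(1+|v|)/\eps .
\end{equation}

\begin{proposition}[One-step estimate]\label{prop:step}
We have
\begin{equation}\label{eq:J}
\mathcal J_j\coloneqq\int f_j\ell_j\,\dd Q_j^0=\KL(Q_j\,\|\,Q_j^0)+\KL(Q_j^0\,\|\,Q_j)\leq C\kappa_j .
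\end{equation}
Moreover, there are $\mathcal F_{j+1}$-measurable variables $G_j\sim\gamma_\eps$, independent of $\mathcal F_j$, such that
\begin{equation}\label{eq:G}
\E|V_j-G_j|^2+\E|U_j-G_j|^2\leq C\eps\kappa_j .
\end{equation}
\end{proposition}
\begin{proof}
Both $Q$ and $Q^0$ have Gaussian tails, so $\mathcal J=\int\ell\,\dd(Q-Q^0)$ is finite. The terms $A$ and $A'$ in \eqref{eq:ell} integrate to zero against $Q-Q^0$. By \eqref{eq:chi},
\[
\eps\mathcal J\leq\Big|\int v\cdot\chi(z)\,\dd(Q-Q^0)\Big|+\Big|\int v\cdot\chi'(z+v)\,\dd(Q-Q^0)\Big|+C\eps\kappa .
\]
Under $Q^0$, the law of $v$ given $z$ is $\gamma_\eps$, and its law given $z+v=z'$ is proportional to $\mu(z'-v)\gamma_\eps(v)$. For large $m$, both satisfy \eqref{eq:TLSI} with $K=1/(2\eps)$. The means of two laws differ by at most their $\W_2$-distance. Condition on $z$ in the first integral and on $z+v$ in the second. The Cauchy--Schwarz inequality and the chain rule for entropy then bound each integral by $C\sqrt{\eps\kappa}\sqrt{\eps\mathcal J}$. Thus $\mathcal J\leq C\sqrt{\kappa\mathcal J}+C\kappa$, which proves \eqref{eq:J}.

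Let $G_j$ be the image of $V_j$ under the optimal map from $Q_j(\cdot\,|\,Z_j)$ to $\gamma_\eps$. Its conditional law given $\mathcal F_j$ is $\gamma_\eps$, and \eqref{eq:TLSI} gives $\E|V_j-G_j|^2\leq2\eps\mathcal J_j$. The bound for $U_j$ follows from \eqref{eq:chi}.
\end{proof}

The next lemma reduces both upper bounds to a maximal inequality.

\begin{lemma}\label{lem:close}
Let $\Xi=\max_{n\leq m}\big|\sum_{j<n}\big(U_j-G_j-\eps\nabla\Psi_{t_j}(X_j)\big)\big|$. Then
\[
\WW(R^{\bm\nu},R^\ast)\leq C\big(\delta_0+\sqrt\eps+\E[1\wedge\Xi]\big).
\]
\end{lemma}
\begin{proof}
Regard $Z_0$ as a point of $[0,1)^d$. Form two piecewise linear paths in $\R^d$, one starting at $Z_0+\chi_0(Z_0)$ with increments $U_j$, and one starting at $0$ with increments $G_j$. Add the same independent Brownian bridges to both, and call the results $\widetilde X$ and $B$. The projection of $\widetilde X$ has law $R^{\bm\nu}$, and $B$ is a Brownian motion independent of $Z_0$.

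Let $\xi$ solve \eqref{eq:sde} in $\R^d$, driven by $B$ and started at $Z_0$. Then
\[
|\widetilde X_{t_n}-\xi_{t_n}|\leq|\chi_0(Z_0)|+\Xi+\Xi'+C\eps\sum_{j<n}|\widetilde X_{t_j}-\xi_{t_j}|,
\]
where $\Xi'=\sum_j\int_{t_j}^{t_{j+1}}|\nabla\Psi_t(\xi_t)-\nabla\Psi_{t_j}(\xi_{t_j})|\,\dd t$ has mean $O(\sqrt\eps)$. Gronwall's lemma bounds the difference at all grid times by $C(|\chi_0(Z_0)|+\Xi+\Xi')$. Between grid times, $\widetilde X-B$ is affine and $\xi-B$ is $C$-Lipschitz, so the supremum over $[0,1]$ is larger by at most $C\eps$. Since the torus has bounded diameter, the claim follows.
\end{proof}

\section{Cancellation of the Drift for Arbitrary Marginals}\label{sec:drift}
Let $r_j(z)=\E[V_j\,|\,Z_j=z]=\int vf_j(z,v)\gamma_\eps(v)\,\dd v$. By \eqref{eq:G},
\begin{equation}\label{eq:r}
\|r_j\|_2^2\leq C\eps\kappa_j .
\end{equation}
We show that $r_j$ is much smaller than this when tested against a slowly varying function. We first prove that it is nearly a gradient. The marginal constraint then controls that gradient.

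\begin{lemma}\label{lem:grad}
We have $f_j\geq\ell_j$ and $\int|v|(f_j-\ell_j)\,\dd Q^0_j\leq C\sqrt{\eps L}\,\kappa_j$. Moreover, there is a Lipschitz function $g_j$ on $\T^d$ with $\|r_j-\nabla g_j\|_1\leq C\sqrt{\eps L}\,\kappa_j$.
\end{lemma}
\begin{proof}
We have $f-\ell=f-\log(1+f)\geq0$ and $\int(f-\ell)\,\dd Q^0=\KL(Q^0\,\|\,Q)\leq C\kappa$. Take $\varrho=C_0\sqrt{\eps L}$, with $C_0$ so large that $\int_{|v|>\varrho/2}(1+|v|^2)\gamma_\eps\leq C\eps^3$. The region $|v|\leq\varrho$ contributes at most $C\varrho\kappa$. On its complement, \eqref{eq:crude} gives $f-\ell\leq(1+f)+C(1+|v|)/\eps$. The second summand contributes $O(\eps^2)$. By \eqref{eq:G}, the first contributes
\[
\E\big[|V|1_{|V|>\varrho}\big]\leq2\E\big[|G|1_{|G|>\varrho/2}\big]+\frac4\varrho\E|V-G|^2\leq C\eps^3+C\sqrt\eps\,\kappa .
\]
Since $\kappa\geq\eps$, the first claim follows.

For the second claim we may now replace $f$ by $\ell$ in the formula for $r$. Gaussian integration by parts in \eqref{eq:ell} gives
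\[
\int v\ell\,\gamma_\eps\,\dd v=\eps\nabla(\K_\eps*A')+\chi-\eps\nabla\big(\nabla\cdot(\K_\eps*\chi')\big)-\K_\eps*\chi'-\frac1{2\eps}\int v|D|^2\gamma_\eps\,\dd v .
\]
The first three terms are gradients of Lipschitz periodic functions. By Lemma~\ref{lem:moser},
\[
\big\|\chi_j'-\nabla(\eps\Psi_{t_j}+h_{j+1}\circ F_j)\big\|_1\leq C(\eps^2+\eps\delta_{j+1})\leq C\eps\kappa_j,
\]
so the fourth term is such a gradient up to the same error. By \eqref{eq:chi}, the last term has $L^1$-norm at most $C\sqrt\eps\,\kappa$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $\zeta:\T^d\to\mathbb C$ be measurable with $|\zeta|\leq1$, and put
$\mathcal D_j(\zeta)=\E\big|\zeta(Z_j)-\E[\zeta(Z_j)\,|\,Z_{j+1}]\big|^2$. Then
\[
\big|\E[\zeta(Z_j)r_j(Z_j)]\big|\leq C\sqrt{\eps\kappa_j\mathcal D_j(\zeta)}+C\sqrt\eps\,L^{3/2}\kappa_j .
\]
\end{proposition}
\begin{proof}
We may take $\zeta$ real. Let $\bar\zeta=\K_\eps*\zeta$ and $\mathcal E=\iint(\zeta(z+v)-\zeta(z))^2\gamma_\eps(v)\,\dd v\,\dd z$. Since $\nabla\bar\zeta(z)=\eps^{-1}\int v(\zeta(z+v)-\zeta(z))\gamma_\eps\,\dd v$, the Cauchy--Schwarz inequality gives
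\begin{equation}\label{eq:moll}
\|\zeta-\bar\zeta\|_2^2+\eps\|\nabla\bar\zeta\|_2^2\leq C\mathcal E .
\end{equation}

\step{Step 1: comparison of energies.}
Define $\zeta'(Z')=\E[\zeta(Z)\,|\,Z']$, and recall that $Z_j'$ and $Z_{j+1}$ determine each other. We have $1\leq2(1+f)+2(\sqrt{1+f}-1)^2\leq2(1+f)+2f\ell$. Hence
\[
\int\big(\zeta(z)-\zeta'(z+v)\big)^2\,\dd Q^0\leq2\mathcal D(\zeta)+8\mathcal J .
\]
Bound $\mu$ from below and minimize over $\zeta'$. This shows that the left side is at least $c(\|\zeta\|_2^2-\|\bar\zeta\|_2^2)$. The Fourier multipliers of $\K_\eps$ lie in $[0,1]$, so $\|\zeta\|_2^2-\|\bar\zeta\|_2^2\geq\mathcal E/2$. Therefore
\begin{equation}\label{eq:energy}
\mathcal E\leq C\big(\mathcal D(\zeta)+\kappa\big).
\end{equation}

\step{Step 2: a Helmholtz decomposition.}
Fix a coordinate $a$. Let $\varphi$ solve $\nabla\cdot(\mu\nabla\varphi)=\nabla\cdot(\mu\bar\zeta e_a)$ on $\T^d$, and put $w=\bar\zeta e_a-\nabla\varphi$. We claim that
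\begin{equation}\label{eq:helm}
\|\nabla\varphi\|_\infty+\|w\|_\infty\leq CL,\qquad\|\nabla^2\varphi\|_2\leq C(1+\|\nabla\bar\zeta\|_2).
\end{equation}
Let $\varphi_0=\Delta^{-1}\partial_a\bar\zeta$. Parseval's identity gives $\|\nabla\varphi_0\|_2\leq1$ and $\|\nabla^2\varphi_0\|_2\leq\|\nabla\bar\zeta\|_2$. Also
\[
\nabla\varphi_0=-\frac12\int_\eps^\infty(\nabla\partial_a\K_s)*\zeta\,\dd s
\qquad\text{and}\qquad\|\nabla^2\K_s\|_1\leq Cs^{-1}e^{-s},
\]
so $\|\nabla\varphi_0\|_\infty\leq CL$. The difference $\varphi_1=\varphi-\varphi_0$ solves $\nabla\cdot(\mu\nabla\varphi_1)=\nabla\mu\cdot(\bar\zeta e_a-\nabla\varphi_0)$. The right side is $O(L)$ in $L^\infty$ and $O(1)$ in $L^2$. The elliptic $W^{2,p}$ estimates with $p=d+1$ and $p=2$ give $\|\nabla\varphi_1\|_\infty\leq CL$ and $\|\nabla^2\varphi_1\|_2\leq C$. This proves \eqref{eq:helm}.

\step{Step 3: testing the drift.}
Write $\zeta e_a=(\zeta-\bar\zeta)e_a+w+\nabla\varphi$ and integrate against $r\mu$. By \eqref{eq:r} and \eqref{eq:moll}, the first term contributes at most $C\sqrt{\eps\kappa\mathcal E}$. Since $\nabla\cdot(\mu w)=0$, Lemma~\ref{lem:grad} gives
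\[
\Big|\int r\cdot w\,\dd\mu\Big|=\Big|\int(r-\nabla g)\cdot w\,\dd\mu\Big|\leq C\sqrt\eps\,L^{3/2}\kappa .
\]
For the last term, let $H(z,v)=\varphi(z+v)-\varphi(z)-v\cdot\nabla\varphi(z)$. The laws of $z$ and of $z+v$ agree under $Q$ and $Q^0$, so
\[
\int r\cdot\nabla\varphi\,\dd\mu=-\int fH\,\dd Q^0 .
\]
Taylor's formula with integral remainder gives $\|H\|_{L^2(Q^0)}\leq C\eps\|\nabla^2\varphi\|_2\leq C(\eps+\sqrt{\eps\mathcal E})$. We also have $|H|\leq CL|v|$. On $\{f\leq1\}$ we have $f^2\leq2f\ell$, and on $\{f>1\}$ we have $f\leq4(f-\ell)$. Using \eqref{eq:J} on the first set and Lemma~\ref{lem:grad} on the second, we obtain
\[
\Big|\int fH\,\dd Q^0\Big|\leq C\sqrt\kappa\,(\eps+\sqrt{\eps\mathcal E})+C\sqrt\eps\,L^{3/2}\kappa .
\]
The proposition now follows from \eqref{eq:energy} and $\eps\sqrt\kappa\leq\sqrt\eps\,\kappa$.
\end{proof}

\section{Two Symmetries of Sampled Couplings}\label{sec:sym}
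We now take the $\nu_j$ to be the empirical measures, and $\E$ includes the average over the samples.

For $\bm x,\bm y\in(\T^d)^N$, an \emph{edge} is a triple $(i,k,u)$ with $u\in\R^d$ and $x_i+u=y_k$ in $\T^d$. A function of edges is \emph{separable} if it has the form $\alpha_i+\beta_k$. The EOT plan, together with its lifted increment, is the unique probability measure on edges of the form
\begin{equation}\label{eq:edges}
\pi^{\bm x,\bm y}(i,k,u)=e^{\alpha_i+\beta_k}\gamma_\eps(u)
\end{equation}
under which $i$ and $k$ are uniform. The sums $\alpha_i+\beta_k$ depend smoothly on $(\bm x,\bm y)$ by the implicit function theorem. Indeed, the linearized marginal equations have quadratic form $\sum(\dot\alpha_i+\dot\beta_k)^2\pi$, which vanishes only in the direction $(1,\dots,1,-1,\dots,-1)$. Compactness and Gaussian tails justify the differentiations below.

Let $I_j$ be the label of $X_j$, so that $X_j=x_{j,I_j}$, and define the \emph{state} $S_j=(\bm x_j,I_j)$. Each $I_j$ is uniform and independent of the samples. The joint law of the states and increments is
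\begin{equation}\label{eq:joint}
\frac1N\prod_{j=0}^m\mu_j^{\otimes N}(\dd\bm x_j)\prod_{j=0}^{m-1}N\pi^{\bm x_j,\bm x_{j+1}}(i_j,i_{j+1},u_j).
\end{equation}
Consequently, the past $(S_l,U_l)_{l<j}$ and the future $(U_l,S_{l+1})_{l\geq j}$ are conditionally independent given $S_j$.

\subsection{Moving one sample}
The next lemma is exact and holds for all $m$ and $N$.

\begin{lemma}\label{lem:tilt}
There is an $\R^d$-valued function $\theta_j$ of $(S_j,U_j,S_{j+1})$ with the following properties. Write $w_a=e_a/\mu_j$.
\begin{enumerate}
\item[(a)] $\E[\theta_j\,|\,\bm x_j,\bm x_{j+1},I_j]=\E[\theta_j\,|\,\bm x_j,\bm x_{j+1},I_{j+1}]=0$.
\item[(b)] $\E|U_j/\mu_j(X_j)-\theta_j|^2=\E|U_j/\mu_j(X_j)|^2-\E|\theta_j|^2$.
\item[(c)] $\E|\theta_j|^2=d\eps\,\E\mu_j(X_j)^{-2}-\eps\sum_{a=1}^d\E\big[U_j\cdot(w_a\cdot\nabla)w_a(X_j)\big]$.
\end{enumerate}
If $\mu_j\equiv1$, then $\E|\theta_j|^2=d\eps$, and $\theta_j/\eps$ is the gradient of $\log\pi^{\bm x_j,\bm x_{j+1}}$ with respect to a common translation of the points of $\bm x_j$.
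\end{lemma}
\begin{proof}
Write $\bm x=\bm x_j$ and $\bm y=\bm x_{j+1}$, and fix $a$. Move every $x_i$ by the flow $\dot x_i=w_a(x_i)$ and keep $\bm y$ fixed. Each edge is followed continuously, so that $\dot u=-w_a(x_i)$. Let $\pi_s$ be the plan at flow time $s$, and define
\[
\theta_j^a=\eps\,\partial_s\log\pi_s\big|_{s=0},\qquad g(i,k,u)=u\cdot w_a(x_i).
\]
By \eqref{eq:edges}, $\theta_j^a-g$ is separable. Differentiating the two marginal constraints gives (a). Hence $\theta_j^a$ is orthogonal in $L^2(\pi_0)$ to all separable functions, and
\[
\sum\theta_j^ag\,\pi_0=\sum(\theta_j^a)^2\pi_0 ,
\]
where the sums run over edges. This proves (b).

Since $\nabla\cdot(\mu_jw_a)=0$, the flow preserves the joint law of $(\bm x,\bm y)$. The expectation of $\sum g\pi$, evaluated at the moved sample, is therefore constant in $s$. Its derivative at $s=0$ is
\[
0=\E\sum\Big(\frac{\theta_j^ag}\eps-|w_a(x_i)|^2+u\cdot(w_a\cdot\nabla)w_a(x_i)\Big)\pi_0 .
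\]
Summing over $a$ proves (c). When $\mu_j\equiv1$ the flows are translations, which gives the last assertion.
\end{proof}

For the rest of this section, assume that
\[
\eta\coloneqq m\,q_N+1/m\leq1 .
\]
By \eqref{eq:qN} and Lemma~\ref{lem:moser}, $\E\delta_j^2\leq Cq_N$, so $\E\kappa_j\leq C\eta$. Apply Section~\ref{sec:step} conditionally on the samples, and include all samples in $\mathcal F_j$. Then $G_j$ is still independent of $\mathcal F_j$, and
\begin{equation}\label{eq:mom}
\E|U_j-G_j|^2\leq C\eps\eta,\qquad\E|U_j|^2\leq C\eps,\qquad\E\big[|U_j|^2\wedge|U_j|^4\big]\leq C\eps\eta .
\end{equation}
For the last bound, use $\eps\leq\eta$ and the fact that either $|U_j|\leq2|G_j|$ or $|U_j|\leq2|U_j-G_j|$.

Define
\[
M_j^+=\mu_j(X_j)\theta_j,\qquad M_j^-=\mu_j(X_{j+1})\theta_j .
\]
By Lemma~\ref{lem:tilt}(a), the first is exactly centered forward in time, and the second is exactly centered backward in time. Both are close to $U_j$.

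\begin{lemma}\label{lem:M}
We have $\E|U_j-M_j^\pm|^2\leq C\eps\sqrt\eta$ and
\[
\E\big|M_j^--M_j^+-\big(G_j\cdot\nabla\log\mu_j(X_j)\big)G_j\big|\leq C\eps\eta^{1/4}.
\]
\end{lemma}
\begin{proof}
Drop the index $j$. Since $G$ is independent of $X$, Lemma~\ref{lem:tilt}(b), (c) and \eqref{eq:mom} give
\[
\E|U/\mu(X)-\theta|^2\leq\E\big[\mu(X)^{-2}(|U|^2-|G|^2)\big]+C\eps\,\E|U|\leq C\eps\sqrt\eta .
\]
This is the bound for $M^+$. Let $\lambda=\mu(X+U)/\mu(X)-1$, so that $|\lambda|\leq C(1\wedge|U|)$. The bound for $M^-$ follows from \eqref{eq:mom} and the identity $U-M^-=(1+\lambda)(U-M^+)-\lambda U$.

Finally, let $\lambda_0=G\cdot\nabla\log\mu(X)$. Then $|\lambda-\lambda_0|\leq C(|U-G|+|G|^2)$, so $\E|\lambda-\lambda_0|^2\leq C\eps\eta$. Apply the Cauchy--Schwarz inequality to
\[
M^--M^+-\lambda_0G=(\lambda-\lambda_0)M^++\lambda_0(M^+-G).\qedhere
\]
\end{proof}

\subsection{Reversing time}
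Define the mean outgoing and incoming increments
\[
b_j^+=\E[U_j\,|\,S_j],\qquad b_j^-=\E[U_{j-1}\,|\,S_j].
\]
Lemma~\ref{lem:M} bounds each of them only by $C\sqrt\eps\,\eta^{1/4}$ in $L^2$. Their sum is of order $\eps$.

\begin{lemma}\label{lem:reverse}
For $0<j<m$, we have $\E\big|b_j^++b_j^--2\eps\nabla\Phi_{t_j}(X_j)\big|\leq C\eps\sqrt\eta$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{t_j}$, $\bm x=\bm x_j$ and $\bm y=\bm x_{j-1}$. The flow of $\nabla\Phi_t$ from $t_{j-1}$ to $t_{j+1}$ is a map $\id+\vartheta$ that sends $\mu_{j-1}$ to $\mu_{j+1}$, and $\vartheta=2\eps\nabla\Phi+O(\eps^2)$. Let $y_k^+=y_k+\vartheta(y_k)$. Then $(\bm x,\bm y^+)$ has the law of $(\bm x_j,\bm x_{j+1})$. On the edges of $(\bm x,\bm y)$ define
\[
\pi^-(i,k,u)=\pi^{\bm x,\bm y}(i,k,u),\qquad
\pi^+(i,k,u)=\pi^{\bm x,\bm y^+}\big(i,k,u+\vartheta(y_k)\big).
\]
Since $\gamma_\eps$ is even, $\pi^-(i,k,u)=\pi^{\bm y,\bm x}(k,i,-u)$. By \eqref{eq:joint}, at the state $(\bm x,i)$ we therefore have
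\begin{equation}\label{eq:bb}
b_j^++b_j^-=N\,\E_{\bm y}\sum_{k,u}\big[u\,(\pi^+-\pi^-)+\vartheta(y_k)\,\pi^+\big].
\end{equation}
As $|\vartheta|\leq C\eps$, the bounds \eqref{eq:mom} for $U_{j-1}$ and $U_j$ imply
\begin{equation}\label{eq:mom2}
\E\sum|u|^2\pi^\pm\leq C\eps,\qquad\E\sum(|u|^2\wedge|u|^4)\pi^\pm\leq C\eps\eta ,
\end{equation}
where the sums now run over all edges.

By \eqref{eq:edges}, $\log(\pi^+/\pi^-)$ differs by a separable function from
\[
\mathcal R=2\Phi(y_k)-2\Phi(x_i)-u\cdot\vartheta(y_k)/\eps .
\]
Taylor's formula gives $|\mathcal R|\leq C(|u|\wedge|u|^2)+C\eps|u|$. Put $\mathcal X^2=\sum(\pi^+-\pi^-)^2/(\pi^++\pi^-)$. The two plans have the same marginals in $i$ and $k$, and $(p-q)\log(p/q)\geq2(p-q)^2/(p+q)$ for $p,q>0$. Thus
\[
2\mathcal X^2\leq\sum(\pi^+-\pi^-)\log\frac{\pi^+}{\pi^-}=\sum(\pi^+-\pi^-)\mathcal R\leq\mathcal X\Big(\sum\mathcal R^2(\pi^++\pi^-)\Big)^{1/2}.
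\]
By \eqref{eq:mom2}, $\E\mathcal X^2\leq C\eps\eta$. Another application of the Cauchy--Schwarz inequality gives
\[
\E\sum|u|\,|\pi^+-\pi^-|\leq C\eps\sqrt\eta .
\]
Lastly, $|\vartheta(y_k)-2\eps\nabla\Phi(x_i)|\leq C\eps(|u|+\eps)$, whose mean under $\pi^+$ is $O(\eps^{3/2})$. Insert these two bounds in \eqref{eq:bb} and average over $(\bm x,i)$.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sample}: upper bound}\label{sec:upper}
We may assume $\eta\leq1$. By Lemma~\ref{lem:close}, applied conditionally on the samples, it suffices to show $\E\,\Xi\leq C\eta^{1/4}$. Call a sequence $(y_j)_{j<m}$ \emph{negligible} if $\E\max_n|\sum_{j<n}y_j|\leq C\eta^{1/4}$. Put
\[
E_j^+=U_j-M_j^+-b_j^+,\qquad E_j^-=U_j-M_j^--b_{j+1}^- .
\]
Then
\begin{equation}\label{eq:LZ}
U_j-G_j=(M_j^+-G_j)+\frac{E_j^++E_j^-}2+\frac{M_j^--M_j^+}2+\frac{b_j^++b_{j+1}^-}2 .
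\end{equation}

\step{Step 1: the martingale terms.}
By Lemma~\ref{lem:tilt}(a),
\[
b_j^+=\E[U_j-M_j^+\,|\,S_j],\qquad b_{j+1}^-=\E[U_j-M_j^-\,|\,S_{j+1}].
\]
Lemma~\ref{lem:M} and \eqref{eq:mom} then show that $b_j^+$, $b_{j+1}^-$, $E_j^\pm$ and $M_j^+-G_j$ all have second moment at most $C\eps\sqrt\eta$.

The variables $M_j^+-G_j$ are martingale differences for $(\mathcal F_j)$. By \eqref{eq:joint}, the $E_j^+$ are martingale differences for the filtration $\sigma(S_0,U_0,\dots,U_{j-1},S_j)$. Likewise, $E_{m-1}^-,\dots,E_0^-$ are martingale differences for the reversed filtration $\sigma(S_j,U_j,\dots,U_{m-1},S_m)$. Doob's inequality shows that all three sequences are negligible. For the last one, write $\sum_{j<n}=\sum_{j\geq0}-\sum_{j\geq n}$.

\step{Step 2: the osmotic velocity.}
The variables $(G_j\cdot\nabla\log\mu_j(X_j))G_j-\eps\nabla\log\mu_j(X_j)$ are martingale differences for $(\mathcal F_j)$ with second moment $O(\eps^2)$. Together with Lemma~\ref{lem:M}, this shows that $M_j^--M_j^+-\eps\nabla\log\mu_j(X_j)$ is negligible.

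\step{Step 3: the current velocity.}
For $n\geq1$,
\[
\sum_{j<n}(b_j^++b_{j+1}^-)=b_0^++b_n^-+\sum_{0<j<n}(b_j^++b_j^-).
\]
By Step 1, $\E|b_0^+|^2+\E\max_n|b_n^-|^2\leq C\sqrt\eta$. Lemma~\ref{lem:reverse} now shows that $b_j^++b_{j+1}^--2\eps\nabla\Phi_{t_j}(X_j)$ is negligible.

Since $\Psi_{t_j}=\Phi_{t_j}+\frac12\log\mu_j$, it follows from \eqref{eq:LZ} that $U_j-G_j-\eps\nabla\Psi_{t_j}(X_j)$ is negligible. \qed

\subsection{Proof of Theorem~\ref{thm:sample}: lower bound}
Lemma~\ref{lem:tilt} bounds the Fisher information of a step by that of a Brownian step. If the estimator does not diffuse faster than Brownian motion, then the Cram\'er--Rao inequality is almost an equality. This forces the transition probabilities, as functions of a translation of the sample, to be almost Gaussian. They also sum to one, which contradicts the following lemma, proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:mix}
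For every $\Lambda>0$ there is $c_\Lambda>0$, independent of $\eps$, such that $\|\K_\eps*\lambda-1\|_1\geq c_\Lambda$ for every probability measure $\lambda$ on $\T^d$ with at most $\Lambda\eps^{-d/2}$ atoms.
\end{lemma}

Let $\rho\equiv1$, $\tau\leq1/2$, $\eps\leq\tau^2$ and $n=\lfloor\tau^2m\rfloor$, so that $t=n\eps\in[\tau^2/2,\tau^2]$. Suppose that \eqref{eq:fast} fails. In this subsection constants depend only on $d$. Put
\[
\mathsf s(y)=\pi^{-2}\sum_{a=1}^d\sin^2(\pi y^a).
\]

\step{Step 1: corrected positions.}
Define $H_l(S_l)\in\mathbb C^d$ for $l\leq n$ by $H_l^a(S_l)=\E[e^{2\pi\ii X_n^a}\,|\,S_l]$, using the transition kernel of the Markov chain $(S_l)$. For a state $S=(\bm x,i)$, write $S+h=(\bm x+h,i)$, where every point is translated by $h\in\T^d$. The kernel commutes with translations, so
\[
H_l^a(S+h)=e^{2\pi\ii h^a}H_l^a(S).
\]
The sequence $H_l=H_l(S_l)$ is a martingale, and $H_0$ is the best approximation of $H_n$ by a function of $S_0$. Hence
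\[
\sum_{l<n}\E|H_{l+1}-H_l|^2=\E|H_n-H_0|^2\leq4\pi^2\,\E\dist(X_0,X_n)^2\leq4\pi^2(1+\tau)\,n\,d\eps .
\]
Fix $j<n$ with $\E|H_{j+1}-H_j|^2\leq4\pi^2(1+\tau)d\eps$. We also have $\sum_a\E(1-|H_l^a|^2)=\E|H_n-H_l|^2\leq C\tau^2$ for all $l\leq n$.

Call a state \emph{good} at time $l$ if $|H_l^a|^2\geq1-\tau$ for all $a$. This property is invariant under translations, and it fails with probability at most $C\tau$. On good states define $P_l\in\T^d$ by $H_l^a=|H_l^a|e^{2\pi\ii P_l^a}$, so that $P_l(S+h)=P_l(S)+h$. For $r,r'\geq0$ we have $|re^{2\pi\ii p}-r'e^{2\pi\ii p'}|^2\geq4rr'\sin^2(\pi(p-p'))$. Therefore
\begin{equation}\label{eq:good}
\E\big[1_{\{S_j,S_{j+1}\text{ good}\}}\,\mathsf s\big(P_{j+1}(S_{j+1})-P_j(S_j)\big)\big]\leq(1+C\tau)d\eps .
\end{equation}

\step{Step 2: a partition of unity.}
Write $(\bm x,i)=S_j$ and $\bm y=\bm x_{j+1}$. For $h\in\T^d$ let
\[
p_k(h)=N\sum_u\pi^{\bm x+h,\bm y}(i,k,u),\qquad\lambda_k=\int_{\T^d}p_k(h)\,\dd h .
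\]
The $p_k$ are smooth and positive, and $\sum_kp_k\equiv1$. If $S_j$ is good, let $\mathcal G$ be the set of $k$ for which $(\bm y,k)$ is good at time $j+1$. Otherwise let $\mathcal G=\emptyset$. Put $z_k=P_{j+1}(\bm y,k)-P_j(\bm x,i)$ for $k\in\mathcal G$, and $z_k=0$ for the other $k$. Let $g_k(y)=p_k(z_k+y)$ on the cube $[-\frac12,\frac12]^d$.

Translating $\bm x$ by an independent uniform $h$ does not change the law of $(\bm x,i,\bm y)$. Consequently,
\begin{equation}\label{eq:three}
\E\sum_{k\notin\mathcal G}\lambda_k\leq C\tau,\qquad
\E\sum_{k\in\mathcal G}\int\mathsf s\,g_k\leq(1+C\tau)d\eps,\qquad
\E\sum_k\int\frac{|\nabla g_k|^2}{g_k}\leq\frac d\eps .
\end{equation}
The first bound is the probability that $S_j$ or $S_{j+1}$ is not good, and the second is \eqref{eq:good}. For the third, Lemma~\ref{lem:tilt} gives $\nabla p_k=N\eps^{-1}\sum_u\theta_j\pi^{\bm x+h,\bm y}$. By the Cauchy--Schwarz inequality, the left side is then at most $\eps^{-2}\E|\theta_j|^2=d/\eps$.

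\step{Step 3: the functions $g_k$ are almost Gaussian.}
Let $w(y)=(2\pi)^{-1}(\sin2\pi y^a)_{a\leq d}$ and $\mathsf q(y)=\pi^{-2}\sum_a\sin^4(\pi y^a)$. Then
\[
|w|^2=\mathsf s-\mathsf q,\qquad\nabla\cdot w=d-2\pi^2\mathsf s,\qquad|y-w(y)|^2\leq C\mathsf q(y)\ \text{ on the cube}.
\]
Both $g_k$ and $w$ are periodic, so integration by parts gives
\[
\eps\int\Big|\nabla\log g_k+\frac w\eps\Big|^2g_k+\frac1\eps\int\mathsf q\,g_k
=\eps\int\frac{|\nabla g_k|^2}{g_k}+\Big(\frac1\eps+4\pi^2\Big)\int\mathsf s\,g_k-2d\lambda_k .
\]
Sum over $k\in\mathcal G$ and take expectations. By \eqref{eq:three} and $\eps\leq\tau^2$, the right side is at most $d+d-2d+C\tau=C\tau$. It follows that
\[
\E\sum_{k\in\mathcal G}\eps\int\Big|\nabla\log g_k+\frac y\eps\Big|^2g_k\,\dd y\leq C\tau .
\]
Let $\bar\gamma$ be $\gamma_\eps$ conditioned on the cube. Pinsker's inequality and \eqref{eq:TLSI} give
\[
\|g_k-\lambda_k\bar\gamma\|_1^2\leq\lambda_k\,\eps\int|\nabla\log g_k+y/\eps|^2g_k\,\dd y .
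\]
Since $\sum_k\lambda_k=1$, we get $\E\sum_{k\in\mathcal G}\|g_k-\lambda_k\bar\gamma\|_1\leq C\sqrt\tau$.

\step{Step 4: conclusion.}
Each $k\notin\mathcal G$ satisfies $\|g_k-\lambda_k\bar\gamma\|_1\leq2\lambda_k$, and $\|\bar\gamma-\K_\eps\|_1\leq C\eps$. Since $\sum_kg_k(\cdot-z_k)\equiv1$,
\[
\E\Big\|1-\sum_{k=1}^N\lambda_k\K_\eps(\cdot-z_k)\Big\|_1\leq C\sqrt\tau .
\]
Choose $\tau$ with $C\sqrt\tau<c_\Lambda$. If $N\leq\Lambda m^{d/2}$, this contradicts Lemma~\ref{lem:mix}, and \eqref{eq:fast} is proved.

The functional $\omega\mapsto\dist(\omega_0,\omega_t)^2$ is $2\sqrt d$-Lipschitz, and its mean under $R^\ast$ is at most $td$. Hence $\E\,\WW(\widehat R^{m,N},R^\ast)\geq\tau td/(2\sqrt d)\geq\tau^3/4$.

For the last assertion of the theorem, note that $mq_N=(m^{d/2}/N)^{2/d}$ when $d\geq3$. If $N/m^{d/2}\to\infty$, part (i) applies. Otherwise part (ii) applies along a subsequence, and convergence in probability fails because $\WW$ is bounded. \qed

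\subsection{Proof of Theorem~\ref{thm:stab}}
Put $\Theta=L^{3/2}\sqrt m\,\Sigma$. Since $\Sigma\geq\eps$, we have $\Theta\geq\sqrt\Sigma\geq\max\{\delta_0,\sqrt\eps\}$. By Lemma~\ref{lem:close} and \eqref{eq:kappa}, it suffices to prove $\E[1\wedge\Xi]\leq CL\Theta$.

\step{Step 1: reduction to the drift.}
By the definition of $V_j$,
\begin{align*}
U_j-G_j-\eps\nabla\Psi_{t_j}(X_j)=r_j(Z_j)&+\big[V_j-G_j-r_j(Z_j)\big]+\big[\chi_{j+1}(Z_{j+1})-\chi_j(Z_j)\big]\\
&+\big[\sigma_j(Z_j')-\eps\nabla\Psi_{t_j}(X_j)\big].
\end{align*}
The first bracket is a martingale difference with second moment at most $C\eps\kappa_j$. The second telescopes, and $\E\max_j|\chi_j(Z_j)|^2\leq\sum_j\delta_j^2\leq\Sigma$. The third is bounded by $C\eps(\eps+|V_j|+|\chi_j(Z_j)|)$, whose mean is at most $C\eps\sqrt\Sigma$. The three brackets thus contribute at most $C\sqrt\Sigma$ to $\E[1\wedge\Xi]$. It remains to bound $Y_n=\sum_{j<n}r_j^a(Z_j)$ for each coordinate $a$.

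\step{Step 2: an energy estimate.}
Fix $s\in(0,1]$. Let $\mathcal A_j=\{\max_{l\leq j}|Y_l|\leq s\}$ and $\Gamma_j=e^{\ii Y_j/s}1_{\mathcal A_j}$. Note that $\Gamma_{j+1}$ is $\mathcal F_j$-measurable. Define functions bounded by one through
\[
\zeta_j(Z_j)=\E[\Gamma_{j+1}\,|\,Z_j],\qquad\zeta_j^\circ(Z_j)=\E[\Gamma_j\,|\,Z_j].
\]
By the Markov property, $\zeta_{j+1}^\circ(Z_{j+1})=\E[\zeta_j(Z_j)\,|\,Z_{j+1}]$. Therefore
\[
\mathcal D_j(\zeta_j)=\E|\zeta_j(Z_j)|^2-\E|\zeta_{j+1}^\circ(Z_{j+1})|^2 .
\]
Outside $\mathcal A_j\setminus\mathcal A_{j+1}$ we have $\Gamma_{j+1}=e^{\ii r_j^a(Z_j)/s}\Gamma_j$. Hence $|\zeta_j|\leq|\zeta_j^\circ|+\PP(\mathcal A_j\setminus\mathcal A_{j+1}\,|\,Z_j)$, and
\[
\E|\zeta_j(Z_j)|^2\leq\E|\zeta_j^\circ(Z_j)|^2+2\PP(\mathcal A_j\setminus\mathcal A_{j+1}).
\]
Summing over $j$ gives $\sum_j\mathcal D_j(\zeta_j)\leq3$. Proposition~\ref{prop:test} and the Cauchy--Schwarz inequality now yield
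\begin{equation}\label{eq:sumtest}
\sum_{j<m}\big|\E[\Gamma_{j+1}r_j^a(Z_j)]\big|\leq C\sqrt\Sigma+CL^{3/2}\sqrt m\,\Sigma\leq C\Theta .
\end{equation}

\step{Step 3: a maximal inequality.}
Let $\bar Y=\sum_{j<m}r_j^a(Z_j)1_{\mathcal A_{j+1}}$. This is the last value of $Y$ before it first leaves $[-s,s]$, or $Y_m$ if it never leaves. Telescoping gives
\[
e^{\ii\bar Y/s}-1=\sum_{j<m}\Gamma_{j+1}\big(1-e^{-\ii r_j^a(Z_j)/s}\big).
\]
We have $|1-e^{-\ii x}-\ii x|\leq x^2/2$ for real $x$, and $1-\cos x\geq x^2/4$ for $|x|\leq1$. By \eqref{eq:sumtest} and \eqref{eq:r},
\[
\frac{\E\bar Y^2}{4s^2}\leq\big|\E e^{\ii\bar Y/s}-1\big|\leq\frac{C\Theta}s+\frac{C\Sigma}{s^2}.
\]
On the complement of $\mathcal A_m$ we have $s<|\bar Y|+\max_j|r_j^a(Z_j)|$. Since $\Sigma\leq\Theta^2$, Chebyshev's inequality gives
\[
\PP\Big(\max_n|Y_n|>s\Big)\leq1\wedge C\Big(\frac\Theta s+\frac{\Theta^2}{s^2}\Big)\leq\frac{C\Theta}s .
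\]
Integrating over $s\in[\eps,1]$, we obtain $\E[1\wedge\max_n|Y_n|]\leq\eps+CL\Theta$. This proves \eqref{eq:stab}. The bound for $\WW(R^{\bm\nu},R^{\bm\mu})$ follows from the triangle inequality and the case $\bm\nu=\bm\mu$. \qed

\appendix
\section{Proof of Proposition~\ref{prop:pump}}\label{app:pump}
The example is a small travelling wave whose wavelength is one diffusion length. It carries particles along at second order in its amplitude, as in the classical Stokes drift. Let $m=k^2$ and $\alpha=\sqrt s\,m^{-1/4}$, and put
\[
\nu_j(x)=1+\alpha\cos\big(2\pi(kx^1-j/4)\big).
\]
The map that adds $\frac{\alpha}{2\pi k}\sin(2\pi(kx^1-j/4))$ to $x^1$ sends $\nu_j$ to the uniform measure. Thus $\delta_j^2\leq\alpha^2/m=sm^{-3/2}$ and $\Sigma\leq C(\alpha^2+\eps)$.

\step{Step 1: the couplings.}
On the circle, consider the system
\[
u\,(\K_1*v)=1+\alpha\cos2\pi x,\qquad v\,(\K_1*u)=1+\alpha\sin2\pi x .
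\]
The left sides define a smooth map from the space of pairs of continuous functions with equal integrals to itself. Its derivative at $(1,1)$ is $(u,v)\mapsto(u+\K_1*v,\,v+\K_1*u)$. This is a compact perturbation of the identity, and Fourier series show that it is injective on that space. By the inverse function theorem, for small $\alpha$ the system has a positive solution $u=1+\alpha u_1+O(\alpha^2)$, $v=1+\alpha v_1+O(\alpha^2)$, with errors in the uniform norm. Here
\[
u_1=\frac{\cos2\pi x-\beta\sin2\pi x}{1-\beta^2},\qquad
v_1=\frac{\sin2\pi x-\beta\cos2\pi x}{1-\beta^2},\qquad\beta=e^{-2\pi^2}.
\]
Since $\eps k^2=1$, the density $u(kx^1-j/4)\,\K_\eps(y-x)\,v(ky^1-j/4)$ has marginals $\nu_j$ and $\nu_{j+1}$. It is therefore their EOT plan.

\step{Step 2: the displacement.}
Let $\vartheta_j=kX_j^1-j/4$ modulo one. Then $\E[U_j^1\,|\,\mathcal F_j]=k^{-1}b(\vartheta_j)$, where $b=(\log\K_1*v)'=O(\alpha)$. Moreover,
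\[
\E b(\vartheta_j)=\int u\,(\K_1*v)'=\alpha^2\beta\int u_1v_1'+O(\alpha^3)=\frac{\pi\beta}{1-\beta^2}\,\alpha^2+O(\alpha^3).
\]
Hence $\mathsf v\coloneqq\E\sum_{j<m}U_j^1=\big(\pi\beta/(1-\beta^2)+O(\alpha)\big)s$.

The sequence $(\vartheta_j)$ is a stationary Markov chain whose transition density is bounded below by an absolute constant. Its correlations therefore decay geometrically, and $k^{-1}\sum_jb(\vartheta_j)$ has variance at most $C\alpha^2$. The variables $U_j^1-G_j^1-k^{-1}b(\vartheta_j)$ are martingale differences. By \eqref{eq:G},
\[
\E\Big|\sum_{j<m}U_j^1-\sum_{j<m}G_j^1-\mathsf v\Big|\leq C(\alpha+\sqrt\eps).
\]

\step{Step 3: a test functional.}
The functional $\omega\mapsto\sin2\pi(\omega_1^1-\omega_0^1)$ is $4\pi$-Lipschitz and has mean zero under $R^\ast$. Since $\sum_jG_j^1\sim N(0,1)$, its mean under $R^{\bm\nu}$ is at least $\beta\sin(2\pi\mathsf v)-C(\alpha+\sqrt\eps)$. For large $m$ we have $cs\leq\mathsf v\leq1/4$, so
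\[
\WW(R^{\bm\nu},R^\ast)\geq cs-C\sqrt s\,m^{-1/4}-Cm^{-1/2}.
\]
Young's inequality absorbs the middle term. \qed

\begin{rem}[Relative entropy in this example]\label{rem:KL}
Step 1 applies to every small amplitude $\alpha$. The likelihood ratio of one step with respect to Brownian motion is $1+\alpha(v_1(y)-\beta v_1(x))+O(\alpha^2)$ in the rescaled variables. Hence $\KL(R^{\bm\nu}\,\|\,R^\ast)$ is of exact order $m\alpha^2$. For $\alpha=m^{-1/2}$ it is of order one, although $\max_j\delta_j\leq1/m$. \myqed
\end{rem}

\section{Technical Lemmas}\label{app:tech}
\subsection{Proof of Lemma~\ref{lem:moser}}
We use Moser's construction \cite{Mos}. If $p_0,p_1$ are smooth positive densities and $p_1-p_0=-\nabla\cdot w$, then the time-one flow of $w/((1-s)p_0+sp_1)$ is a diffeomorphism that sends $p_0$ to $p_1$.

The Fokker--Planck equation for \eqref{eq:sde} gives $\mu_{j+1}-\mu_j'=-\eps\nabla\cdot(\mu_j\nabla\Psi_{t_j})+O(\eps^2)$ in $\mathcal C^3$. The remainder has mean zero. Solving a Poisson equation, we write $\mu_{j+1}-\mu_j'=-\nabla\cdot w$ with $w=\eps\mu_j\nabla\Psi_{t_j}+O(\eps^2)$ in $\mathcal C^2$. Moser's vector field is then $\eps\nabla\Psi_{t_j}+O(\eps^2)$ in $\mathcal C^2$, and its time-one flow is the required $F_j$. For the last assertion, take $p_0=1$, $p_1=\mu_j$ and $w=\nabla\Delta^{-1}(1-\mu_j)$. \qed

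\subsection{Proof of Lemma~\ref{lem:mix}}
Choose $\varrho>0$ such that the Euclidean ball $B_\varrho$ has volume at most $1/(4\Lambda)$. Take a Schwartz probability density $p$ on $\R^d$ with compactly supported Fourier transform, and dilate it so that $\int_{B_\varrho}p\geq3/4$. Dividing Fourier transforms, we can write $p=g*\gamma_1$, where $g$ is a Schwartz function with integral one.

Let $p_\eps$ and $g_\eps$ be the periodizations of $\eps^{-d/2}p(\cdot/\sqrt\eps)$ and $\eps^{-d/2}g(\cdot/\sqrt\eps)$. The balls of radius $\varrho\sqrt\eps$ around the atoms of $\lambda$ have total volume at most $1/4$, and $p_\eps*\lambda$ gives their union mass at least $3/4$. Therefore
\[
1\leq\|p_\eps*\lambda-1\|_1=\|g_\eps*(\K_\eps*\lambda-1)\|_1\leq\|g\|_{L^1(\R^d)}\,\|\K_\eps*\lambda-1\|_1 ,
\]
and we may take $c_\Lambda=1/\|g\|_{L^1(\R^d)}$. \qed

\end{document}
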